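\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}

\title{Bethe roots for periodic TASEP and poles of the fugacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Iwao and Motegi: for every value of the
fugacity, the Bethe ansatz equations of the totally asymmetric simple exclusion
process (TASEP) with $N$ particles on a ring of $L$ sites have $\binom{L}{N}$
physical roots, counted with multiplicity. The fugacity is a function on a
$\binom{L}{N}$-sheeted covering of the sphere. One use of Vieta's formula shows
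that it has the same poles as the covering map, and hence the same degree. No
Puiseux expansion, monodromy computation or binomial sum is needed. As an
application, we show that the multiplicities of the Bethe roots give the
characteristic polynomial of the Markov matrix for every fugacity.
\end{abstract}

\maketitle

\section{Introduction}

The Bethe ansatz \cite{Bethe} replaces the diagonalization of an integrable
Hamiltonian or Markov matrix by a system of algebraic equations. A basic question
is whether that system has as many relevant solutions as the model has states.
For the totally asymmetric simple exclusion process (TASEP) with $N$ particles on
a ring of $L$ sites, the number of states is $\binom{L}{N}$.

The TASEP equations couple the unknowns only through their product. Gwa-Spohn
\cite{GS} and Golinelli-Mallick \cite{GM} therefore solved them by selecting $N$
of the $L$ roots of a polynomial with one parameter $w$, and then imposing one
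consistency condition. Prolhac \cite{P20} assembled all the selections into a
compact Riemann surface $X$, on which $w$ has degree $\binom{L}{N}$. He also
regarded the exponentiated fugacity as a function $g$ on $X$ \cite[\S 2.1]{P21},
and stated the expectation that $X$ is the Riemann surface of the characteristic
equation of the Markov matrix \cite{P22}.

Iwao-Motegi \cite[Theorem 2.7]{IM} proved that the number of physical roots,
counted with multiplicity on $X$, is $\binom{L}{N}$ for all $L$, $N$ and all
fugacities. Their proof adds up the orders of the poles of $1/g$, which lie over
$w=0$. For this they expand the $L$ branches in fractional powers of $w$, match
the points over $w=0$ with monodromy orbits of $N$-element sets, compute the pole
order on each orbit, and evaluate the total by a binomial convolution. Among
related works, Brattain-Do-Saenz \cite{BDS} and Iwao \cite{Iwao} count Bethe
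roots of the partially asymmetric process with a generic hopping rate, by the
Lefschetz theorem and by intersection theory, respectively. Li-Saenz \cite{LS}
obtain an expansion in Bethe eigenfunctions for generic fugacity from contour
integrals.

In this paper we keep the surface and the notion of multiplicity of \cite{IM},
and we also use the principle that a meromorphic function takes all values
equally often. What we add is the observation that the poles of $g$, unlike those
of $1/g$, need not be enumerated: they are the poles of $w$, with the same
orders. This comes from writing $g$ as a polynomial in the selected and the
unselected roots (Eq.~\eqref{eq:product}). We work in the variable of Baik-Liu
\cite{BL}, an affine transform of the one in \cite{GS,GM}. The idea of keeping
the unselected roots is familiar from particle-hole duality; see \cite{PS} and
\cite[\S 7.1]{IM}.

We obtain:
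\begin{enumerate}
\item the theorem of Iwao-Motegi with no restriction on $L$, $N$ or the fugacity,
together with the count on each connected component of $X$
(Theorem \ref{thm:main});
\item the rule for counting the singular solution $z_1=\dots=z_N=0$, and the
number of distinct roots for generic fugacity (Proposition \ref{prop:solutions}
and Corollary \ref{cor:generic}); and
\item the characteristic polynomial of the Markov matrix for every fugacity, and
a basis of Bethe vectors for generic fugacity (Proposition \ref{prop:markov}).
\end{enumerate}

Section 2 contains the definitions and the whole counting argument. Section 3
contains the application to the Markov matrix, which is not needed for the count.

\subsection{Notations}
We fix integers $1\leq N<L$, not necessarily coprime. The fugacity $\gamma$ is
any complex number, and $q:=\ee^{L\gamma}\neq 0$. We write
$\PP=\CC\cup\{\infty\}$. Riemann surfaces are allowed to be disconnected.

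Besides the removable singularity theorem, Section 2 uses two textbook facts.
\begin{itemize}
\item[(A)] A finite unbranched covering of $\PP$ minus a finite set extends
uniquely, by adding finitely many points, to a holomorphic map from a compact
Riemann surface to $\PP$ \cite[Theorems 8.4 and 8.5]{Forster}.
\item[(B)] A nonconstant meromorphic function on a connected compact Riemann
surface takes every value in $\PP$ the same number of times, counted with
multiplicity \cite[Theorem 4.24]{Forster}.
\end{itemize}

\section{Bethe equations and fugacity function}

\subsection{Riemann surface}

We consider the \textit{Bethe equations}
\begin{equation}\label{eq:bethe}
\frac{z_i^N}{(1-z_i)^L}=(-1)^{N+1}q\prod_{j=1}^N z_j,\qquad (i=1,\dots,N),
\end{equation}
for an unordered tuple $\{z_1,\dots,z_N\}$ in $\CC\setminus\{1\}$. Put
\[
x_i=\frac{z_i}{1-z_i},\qquad\text{so that}\qquad z_i=\frac{x_i}{1+x_i}.
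\]
The left side of \eqref{eq:bethe} becomes $x_i^N(1+x_i)^{L-N}$. Thus
\eqref{eq:bethe} says that $x_1,\dots,x_N$ are roots of the monic polynomial
\[
P_w(x):=x^N(1+x)^{L-N}-w
\]
for $w=(-1)^{N+1}q\,z_1\cdots z_N$.

Let $U$ be the set of $w\in\CC\setminus\{0\}$ for which $P_w$ has $L$ distinct
roots. Its complement is finite, and for $w\neq0$ no root equals $0$ or $-1$. The
set
\[
X^\circ:=\{(w,S)\;;\;w\in U,\ S\text{ is a set of $N$ roots of }P_w\}
\]
is a $\binom{L}{N}$-sheeted unbranched covering of $U$. Let $w:X\to\PP$ be its
extension given by (A). At a point $(w,S)$, we denote the elements of $S$, the
\textit{selected roots}, by $x_1,\dots,x_N$, and the other roots by
$x_{N+1},\dots,x_L$. Then
\[
v:=\prod_{i=1}^N z_i=\prod_{i=1}^N\frac{x_i}{1+x_i},\qquad
g:=(-1)^{N+1}\frac{w}{v}
\]
are holomorphic functions on $X^\circ$, and \eqref{eq:bethe} reads $g=q$. We will
see that $g$ is meromorphic on $X$. A \textit{physical root} is a zero of $g-q$
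on $X$, and its \textit{multiplicity} is the order of that zero.

\begin{rem}
These are the definitions of \cite[\S 2]{IM}. The sheets of the surface used
there are the choices of $N$ solutions of $t^N/(1-t)^L=w$, so the substitution
$x=t/(1-t)$ identifies it with $X$. The physical roots are counted there as the
zeros of $h-(-1)^{N+1}q^{-1}$, where $h=v/w=(-1)^{N+1}/g$. Since $q\neq0$, these
are the zeros of $g-q$, with the same orders.
\end{rem}

\subsection{Number of physical roots}

\begin{thm}\label{thm:main}
The function $g$ is meromorphic on $X$ and has the same poles as $w$, with the
same orders. For every $\gamma\in\CC$, the multiplicities of the physical roots
add up to $\binom{L}{N}$. A connected component of $X$ with $d$ sheets
contributes exactly $d$ to this sum.
\end{thm}

\begin{proof}
The constant term of $P_w$ is $-w=\prod_{j=1}^L(-x_j)$. Dividing by
$(-1)^Nv=\prod_{i=1}^N\frac{-x_i}{1+x_i}$, we get
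\begin{equation}\label{eq:product}
g=\prod_{i=1}^{N}(1+x_i)\prod_{j=N+1}^{L}(-x_j).
\end{equation}

When $w$ is bounded, the roots of the monic polynomial $P_w$ are bounded, and so
is $g$ by \eqref{eq:product}. Hence $g$ extends holomorphically to every point of
$X$ at which $w$ is finite.

When $w\to\infty$, all roots of $P_w$ tend to $\infty$, so $v\to1$. Hence at a
pole of $w$ the function $v$ extends holomorphically with value $1$, and
$g=(-1)^{N+1}w/v$ has a pole of the same order as $w$.

On a component with $d$ sheets, $w$ has $d\geq1$ poles counted with multiplicity,
by (B). So $g$ has $d$ poles there. In particular it is nonconstant, and by (B)
it takes the value $q$ exactly $d$ times. The total number of sheets is
$\binom{L}{N}$.
\end{proof}

\subsection{Singular solution and generic fugacity}

It remains to say which solutions of \eqref{eq:bethe} have been counted. This can
also be read off from \eqref{eq:product}.

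The coefficients of $\prod_{i\leq N}(x-x_i)$ and $\prod_{j>N}(x-x_j)$ are
holomorphic on $X^\circ$ and bounded when $w$ is bounded, so they extend
holomorphically to $w^{-1}(\CC)$. Each point of $X$ over $w_0\in\CC$ therefore
splits the roots of $P_{w_0}$, listed with multiplicity, into $N$ selected and
$L-N$ unselected ones, and \eqref{eq:product} holds there by continuity. Every
splitting occurs. Indeed, take $w_n\to w_0$ with $w_n\in U$, select roots of
$P_{w_n}$ that converge to the prescribed ones, and take an accumulation point in
the compact space $X$.

\begin{prop}\label{prop:solutions}
The tuples $\{z_1,\dots,z_N\}$ given by the physical roots are exactly the
solutions of \eqref{eq:bethe} such that
\begin{enumerate}
\item[(i)] $\prod_{i=1}^N(x-x_i)$ divides $P_w(x)$, where $w$ is the common value
in \eqref{eq:bethe}, and
\item[(ii)] $\{z_1,\dots,z_N\}\neq\{0,\dots,0\}$ if $q\neq1$.
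\end{enumerate}
\end{prop}

\begin{proof}
Condition (i) says that $x_1,\dots,x_N$ are the selected roots at some point of
$X$ over $w$. If $w\neq0$, the computation leading to \eqref{eq:product} is valid
even when roots coincide. The $z_i$ are then finite and different from $0$ and
$1$, and $g=q$ is equivalent to \eqref{eq:bethe}.

If $w=0$, the only solution of \eqref{eq:bethe} is $\{0,\dots,0\}$. The roots of
$P_0$ are $0$, repeated $N$ times, and $-1$, repeated $L-N$ times. If some
selected root is $-1$, then \eqref{eq:product} gives $g=0\neq q$. Otherwise all
selected roots are $0$, all the others are $-1$, and \eqref{eq:product} gives
$g=1$. So there is a physical root over $w=0$ exactly when $q=1$, and its tuple
is $\{0,\dots,0\}$.
\end{proof}

Condition (i) is automatic when the $z_i$ are distinct. Solutions satisfying it
are called \textit{quasi-simple} in \cite{Iwao}.

\begin{cor}\label{cor:generic}
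For all but finitely many $q$, there are $\binom{L}{N}$ distinct physical roots,
each of multiplicity one. They correspond bijectively to the solutions of
\eqref{eq:bethe} with distinct nonzero entries.
\end{cor}

\begin{proof}
Since $g$ is nonconstant on every component, it has finitely many critical
values. Exclude these and the finite set $g(X\setminus X^\circ)$. For the
remaining $q$, Theorem \ref{thm:main} gives $\binom{L}{N}$ simple zeros of $g-q$,
all in $X^\circ$. A point of $X^\circ$ is determined by its tuple, whose entries
are distinct and nonzero. By Proposition \ref{prop:solutions}, every solution
with distinct nonzero entries is obtained.
\end{proof}

\begin{example}[The function $g$ for $(L,N)=(4,2)$]
With $w=s^2$ we have $P_w=(x^2+x-s)(x^2+x+s)$, and $X$ consists of two spheres.
On the first, both selected roots come from the factor $x^2+x-s$, and
\[
w=s^2,\qquad g=-s^2.
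\]
On the second, one root is selected from each factor. With $E=x_1+x_2$, the
relation $x_1(1+x_1)+x_2(1+x_2)=0$ gives $x_1x_2=E(E+1)/2$, and
\[
w=-\tfrac14E(E+1)^2(E+2),\qquad g=\tfrac14(E+1)^2(E+2)^2.
\]
On each sphere $w$ and $g$ are polynomials of equal degree, and $g=q$ has $2+4=6$
roots. The singular solution is the point $E=0$, where $g=1$. For $q=1/64$ there
is a double root at $E=-3/2$, so multiplicities cannot be dropped from
Theorem \ref{thm:main}.
\end{example}

\section{Application to Markov matrix}

Let $k=(k_1,\dots,k_N)$, with $1\leq k_1<\dots<k_N\leq L$, denote a configuration
of particles. The deformed Markov matrix is
\[
M(\gamma)|k\rangle=\sum_{k'}\bigl(\ee^{\gamma}|k'\rangle-|k\rangle\bigr),
\]
where $k'$ runs over the configurations reached from $k$ by moving one particle
one step forward on the ring to a vacant site. Put
\[
f_k:=\det_{1\leq i,a\leq N}\bigl(z_i^{-a}(1-z_i)^{k_a}\bigr),\qquad
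\psi:=\sum_k \ee^{\gamma(k_1+\dots+k_N)}f_k\,|k\rangle,\qquad
E:=\sum_{i=1}^N x_i.
\]
We use the coordinate Bethe ansatz in the following form
\cite{Derrida}, \cite[\S 2.1]{P20}: if $\{z_1,\dots,z_N\}$ solves
\eqref{eq:bethe} and has nonzero entries, then the \textit{Bethe vector} $\psi$
satisfies $M(\gamma)\psi=E\psi$.

Part (2) of the next proposition is the generic completeness discussed in
\cite[\S 6.2]{IM}; see also \cite{LS}. The proof passes to a limit in which the
equations decouple. This is a standard device, used for example in \cite{TV,GK}.
It constructs solutions, and Theorem \ref{thm:main} shows that there are no
others.

\begin{prop}\label{prop:markov}
Let $m_p$ denote the multiplicity of a physical root $p\in X$.
\begin{enumerate}
\item For every $\gamma\in\CC$, we have
\begin{equation}\label{eq:charpoly}
\det(\lambda-M(\gamma))=\prod_{p\,;\;g(p)=q}(\lambda-E(p))^{m_p}.
\end{equation}
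\item For all but finitely many $q$, the Bethe vectors of the physical roots form
a basis of eigenvectors of $M(\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first treat large $|q|$. Put $\epsilon=\ee^{-\gamma}$ and
$z_i=1-\epsilon u_i$. Then \eqref{eq:bethe} becomes
\[
u_i^L=(-1)^{N+1}\prod_{j=1}^N\frac{1-\epsilon u_i}{1-\epsilon u_j},
\qquad (i=1,\dots,N).
\]
At $\epsilon=0$, each set of $N$ distinct roots of $u^L=(-1)^{N+1}$ is a
solution, with invertible Jacobian matrix $\mathrm{diag}(Lu_i^{L-1})$. By the
implicit function theorem, these $\binom{L}{N}$ solutions persist for small
$\epsilon\neq0$. They give distinct physical roots, which lie in $X^\circ$
because $|w|=|qv|$ is large. By Theorem \ref{thm:main}, they are all the physical
roots, and each is simple.

The components of their Bethe vectors are $\det(z_i^{-a}u_i^{k_a})$. As
$\epsilon\to0$, these tend to the $N\times N$ minors of the invertible
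Vandermonde matrix $V=(u^n)$, where $u^L=(-1)^{N+1}$ and $1\leq n\leq L$. The
matrix of these minors is $\bigwedge^NV$, which is invertible. Hence for large
$|q|$ the Bethe vectors form a basis, and \eqref{eq:charpoly} holds.

We now let $q$ vary. If $F$ is meromorphic on $X$, the elementary symmetric
functions of its values on the fibre $g^{-1}(q)$ are rational functions of $q$
\cite[Theorem 8.2]{Forster}. The symmetric polynomials in $x_1,\dots,x_N$ are
meromorphic on $X$, since they are holomorphic on $w^{-1}(\CC)$ and
$x_i=O(|w|)$ as $w\to\infty$. Thus we may take $F=E$, or $F=f_kf_l$, which is a
symmetric polynomial divided by a power of $\prod_{i\leq N}x_i(1+x_i)$.

By Theorem \ref{thm:main}, $E$ is holomorphic on $g^{-1}(\CC)=w^{-1}(\CC)$. The
coefficients of the right side of \eqref{eq:charpoly} are therefore rational in
$q$ and continuous on $\CC$, so they are polynomials in $q$. Both sides of
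\eqref{eq:charpoly} are then entire in $\gamma$, and they agree when
$\mathrm{Re}\,\gamma$ is large. This proves (1).

For $q$ as in Corollary \ref{cor:generic}, we have
\[
\Bigl(\det_{k,p}f_k(p)\Bigr)^2
=\det_{k,l}\Bigl(\sum_{p\,;\;g(p)=q}f_k(p)f_l(p)\Bigr).
\]
The right side is a rational function of $q$ that is nonzero for large $|q|$. It
has finitely many zeros, which proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bethe}
H. Bethe, Zur Theorie der Metalle, Z. Phys. 71, 205 (1931).

\bibitem{GS}
L.-H. Gwa and H. Spohn, Bethe solution for the dynamical-scaling exponent of the
noisy Burgers equation, Phys. Rev. A 46, 844 (1992).

\bibitem{GM}
O. Golinelli and K. Mallick, Spectral degeneracies in the totally asymmetric
exclusion process, J. Stat. Phys. 120, 779 (2005).

\bibitem{P20}
S. Prolhac, Riemann surface for TASEP with periodic boundaries,
J. Phys. A: Math. Theor. 53, 445003 (2020).

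\bibitem{P21}
S. Prolhac, From the Riemann surface of TASEP to ASEP,
J. Phys. A: Math. Theor. 54, 395002 (2021).

\bibitem{P22}
S. Prolhac, Riemann surfaces for integer counting processes, arXiv:2206.01698.

\bibitem{IM}
S. Iwao and K. Motegi, Bethe roots for periodic TASEP and algebraic curve,
arXiv:2504.19690.

\bibitem{BDS}
E. Brattain, N. Do, and A. Saenz, The completeness of the Bethe ansatz for the
periodic ASEP, arXiv:1511.03762.

\bibitem{Iwao}
S. Iwao, Projectivized ASEP-Bethe system and counting solutions,
arXiv:2611.27706.

\bibitem{LS}
J.-H. Li and A. Saenz, Contour integral formulas for PushASEP on the ring,
arXiv:2308.05372.

\bibitem{BL}
J. Baik and Z. Liu, Fluctuations of TASEP on a ring in relaxation time scale,
Comm. Pure Appl. Math. 71, 747 (2018).

\bibitem{PS}
G.P. Pronko and Yu.G. Stroganov, Bethe equations `on the wrong side of the
equator', J. Phys. A: Math. Gen. 32, 2333 (1999).

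\bibitem{Forster}
O. Forster, Lectures on Riemann surfaces, Graduate Texts in Mathematics 81,
Springer, New York (1981).

\bibitem{Derrida}
B. Derrida, An exactly soluble non-equilibrium system: The asymmetric simple
exclusion process, Phys. Rep. 301, 65 (1998).

\bibitem{TV}
V. Tarasov and A. Varchenko, Completeness of Bethe vectors and difference
equations with regular singular points, Int. Math. Res. Not. 13, 637 (1995).

\bibitem{GK}
V. Gorbounov and C. Korff, Quantum integrability and generalised quantum Schubert
calculus, Adv. Math. 313, 282 (2017).

\end{thebibliography}
\end{document}
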